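\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[linesnumbered,lined,boxed,ruled,vlined]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\disth}{\mathrm{dist}_H}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Find}{\mathrm{Find}}
\newcommand{\trunc}{\operatorname{cap}}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\title{Tight Bounds for Differentially Private\\ Approximate Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In differentially private $k$-approximate pattern matching, a public pattern of length $m$ is compared with a private string of length $n$. The task is to count or report the substrings within Hamming distance $k$ of the pattern, where substrings at distance up to $(1+\gamma)k+\alpha$ may be included as well. Steiner (ITCS 2024) gave a counting algorithm with additive error $O(\epsilon^{-1}\max(k,\epsilon^{-1}\log n)\log n)$ and a reporting algorithm for nearly periodic patterns, and asked for tight bounds for all patterns.

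We determine the optimal worst-case error of both variants up to a constant factor, for all $0\le k<m$, $n\ge 2m$ and $\epsilon\le 1$. With $\gamma=0$, and capped at the trivial value $m-k$, it is
\begin{itemize}
\item $\Theta(\epsilon^{-1}\log n)$ for counting;
\item $\Theta\big(\epsilon^{-1}\log n+\sqrt{\epsilon^{-1}k\log(e/\epsilon)}\big)$ for reporting when $k\le m/2$;
\item $\Theta\big(\epsilon^{-1}\log n+\sqrt{\epsilon^{-1}(m-k)\log(\rho)\log(\rho/\epsilon)}\big)$ for reporting when $k>m/2$, where $\rho=m/(m-k)$.
\end{itemize}
The upper bounds hold for every pattern and alphabet, and the lower bounds hold over four letters. In particular, reporting needs a larger error than counting. The optimal reporting algorithm is not efficient, but we also give an $O(nm)$-time reporting algorithm for all patterns with $\gamma=4$ and $\alpha=O(\epsilon^{-1}\log n)$.
\end{abstract}

\section{Introduction}

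Genomes, location traces and purchase histories are all strings, and a basic question about a string is where a given pattern occurs in it. Such strings describe people, so the answer can be sensitive. Differential privacy~\cite{DMNS06} limits what an answer discloses by requiring that a small change of the input barely changes the distribution of the output. Steiner~\cite{Ste24} started the study of pattern matching under this constraint, and posed the problem of closing the gap between upper and lower bounds for all patterns. We close this gap, in the worst case over patterns, for the whole range of the mismatch threshold.

\paragraph*{Privacy model and motivation.}
We work in the model of~\cite{Ste24}. The pattern $P$ is public, the string $S$ is private, and two strings are neighbouring if they differ in one position. The model hides single events, such as one visit or one purchase, and leaves long-range behaviour visible.

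\paragraph*{Approximate pattern matching.}
Let $|P|=m$ and $|S|=n$. A $k$-mismatch occurrence is a length-$m$ substring of $S$ at Hamming distance at most $k$ from $P$. One letter can create or destroy an occurrence, so a private algorithm needs some slack. It has to account for every $k$-mismatch occurrence, and it may also include substrings at distance up to $(1+\gamma)k+\alpha$. We call $\gamma$ the multiplicative and $\alpha$ the additive error. The problem has an \emph{existence}, a \emph{counting} and a \emph{reporting} variant, which are defined in Section~\ref{sec:prelims}.

For failure probability $\beta$, Steiner solves existence with $\alpha=O(\epsilon^{-1}\log(n/\beta))$, and counting with
\[
\alpha=O\big(\epsilon^{-1}\max(k,\epsilon^{-1}\log(n/\beta))\cdot\log(n/\beta)\big).
\]
Reporting is solved only for patterns close to a string with a short period, with $\gamma=7$ and $\alpha=O(\epsilon^{-1}\log(n/\beta))$. The lower bound in~\cite{Ste24} is $\Omega(\min\{m-k,\epsilon^{-1}\log(n/m)\})$. We are not aware of any later improvement of these bounds.

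\paragraph*{Results.}
Throughout, $0<\epsilon\le1$, $0<\beta\le 1/3$, and $k$ is an integer with $0\le k<m\le n$. Define
\begin{equation}\label{eq:psi}
\kappa=\min(k,m-k),\qquad \rho=\frac{m}{m-k},\qquad
\Psi=\sqrt{\frac{\kappa}{\epsilon}\,\ln(e\rho)\,\ln\frac{e\rho}{\epsilon}} .
\end{equation}
For $k\le m/2$ we have $\Psi=\Theta(\sqrt{\epsilon^{-1}k\ln(e/\epsilon)})$. Returning all positions is private and has additive error $m-k$, which explains the minimum in the following bounds.

\begin{theorem}[Summary of Theorems~\ref{thm:count}, \ref{thm:small} and~\ref{thm:large}]\label{thm:main}
For every pattern $P$ there are $\epsilon$-differentially private algorithms which, with probability at least $1-\beta$ and with $\gamma=0$, solve
\begin{enumerate}
\item the counting variant, including a witness, with $\alpha=O(\min\{m-k,\ \epsilon^{-1}\ln(n/\beta)\})$;
\item the reporting variant with $\alpha=O(\min\{m-k,\ \epsilon^{-1}\ln(n/\beta)+\Psi\})$.
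\end{enumerate}
\end{theorem}

Both bounds are optimal in all of $n,m,k,\epsilon$ and $\beta$.

\begin{theorem}[Proved in Section~\ref{sec:lower}]\label{thm:lower}
Let $n\ge 2m$. For each variant there is a pattern of length $m$ over four letters such that every $\epsilon$-differentially private algorithm which succeeds with probability at least $1-\beta$ on every string of length $n$ satisfies
\begin{enumerate}
\item $\gamma k+\alpha+1=\Omega(\min\{m-k,\ \epsilon^{-1}\ln(n/\beta)\})$ for existence and counting;
\item $\gamma k+\alpha+1=\Omega(\min\{m-k,\ \epsilon^{-1}\ln(n/\beta)+\Psi\})$ for reporting.
\end{enumerate}
\end{theorem}

For example, for constant $\epsilon$ and $\beta$ and $\log n\le k\le m/2$, the optimal additive error is $\Theta(\log n)$ for counting and $\Theta(\log n+\sqrt k)$ for reporting.

The problem depends on $\gamma$ and $\alpha$ only through $\gamma k+\alpha$, so the two theorems also give the full trade-off between the two errors. Since $\Psi=O(\sqrt{\epsilon^{-1}k\ln(e/\epsilon)})$ for all $k$, any $\gamma>0$ is achievable for reporting with $\alpha=O(\epsilon^{-1}\ln(n/\beta)+(\gamma\epsilon)^{-1}\ln(e/\epsilon))$.

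The reporting algorithm of Theorem~\ref{thm:main} samples from distributions that we do not know how to sample from efficiently. In polynomial time we obtain the following.

\begin{theorem}[Proved in Appendix~\ref{sec:runtime}]\label{thm:efficient}
The counting algorithm of Theorem~\ref{thm:main} runs in time $O(nm)$. For every pattern, the reporting variant can be solved with $\epsilon$-differential privacy and probability at least $1-\beta$
\begin{enumerate}
\item in time $O(nm)$, with $\gamma=4$ and $\alpha=O(\epsilon^{-1}\ln(n/\beta))$;
\item in polynomial time, with $\gamma=0$ and $\alpha=O\big(\epsilon^{-1}(\ln(n/\beta)+\sqrt{k\ln(n/\beta)})\big)$.
\end{enumerate}
\end{theorem}

For counting, it is enough to observe that the \emph{sorted} distances have sensitivity one. For reporting, two private occurrences reveal a window of the string up to about $k$ letters. What remains is a family of counting queries in which every query involves about $k$ elements and every element affects about $k$ queries. We answer these queries by keeping an answer vector that is accurate for some data set near the true one, and repeatedly halving the distance to that data set. The lower bound for reporting plants many alignments in one sparse string at the same time.

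\paragraph*{Related work.}
From Steiner~\cite{Ste24} we take the division into windows, the search for the first and last occurrence in a window, and the use of the structural results of Charalampopoulos, Kociumaka and Wellnitz~\cite{CKW20}. Describing nearby occurrences through $O(k)$ mismatches is a known idea in non-private pattern matching~\cite{CKP19,CKW20}. Later work on private string algorithms~\cite{BBGS24,GHW26} counts or mines substrings in a collection of documents, and measures the error in the counts.

For general counting queries under pure differential privacy, Fitzsimons~\cite{Fit26} recently proved the square-root error bound conjectured by Nikolov and Ullman, and Zou~\cite{Zou26} achieved it in polynomial time. Applied directly to a window, these results give error $\widetilde O(\sqrt{m/\epsilon})$. They carry logarithmic factors in the number of queries and in the size of the universe, which our bound for $k\le m/2$ has to avoid, and we do not use them.

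Our mechanism builds on several earlier ideas: approximating a data set by a sample~\cite{BLR13}, scoring an output by the distance to a data set that explains it~\cite{AD20}, private multiplicative weights~\cite{HR10} (in the selection-only form of~\cite{Fit26}), and private partitions~\cite{DNRR15}. Our covering step is related to private set cover~\cite{GLMRT10,GKKMS24}. The lower bounds are packing arguments in the sense of Hardt and Talwar~\cite{HT10}. Square-root lower bounds for unrestricted queries are due to Hardt~\cite{Har11}; here the queries must be shifts of one pattern, and only one bit per query is revealed.

\paragraph*{Paper organization.}
Section~\ref{sec:prelims} contains definitions and known tools. Section~\ref{sec:upper} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:conclusion} lists open problems. Running times are treated in Appendix~\ref{sec:runtime}.

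\section{Preliminaries}\label{sec:prelims}
We write $[i,j]=\{i,\dots,j\}$. The following two estimates hold for real $s$.

\begin{fact}\label{fact:count}
For $0<s\le N$, a set of size at most $N$ has at most $(eN/s)^s$ subsets of size at most $s$. For $0<s\le N/2$, there are at most $(e^3N/s)^s$ vectors $z\in\mathbb Z^N$ with $\|z\|_1\le s$.
\end{fact}
\begin{proof}
Let $x=s/N$. The two numbers are at most $x^{-s}(1+x)^N$ and $x^{-s}\big(\frac{1+x}{1-x}\big)^N$, respectively. Now use $1+x\le e^x$, and $\frac{1+x}{1-x}\le e^{3x}$ for $x\le 1/2$.
\end{proof}

\subsection{String Preliminaries}
Strings are over a finite alphabet and indexed from $0$. We write $S[i,j]$ for a substring, $Q^\infty$ for the infinite repetition of $Q$, and $\disth$ for the Hamming distance. A string is \emph{primitive} if it is not a power of a shorter string. For the fixed pattern $P$, let
\[
d_q(S)=\disth(P,S[q,q+m-1]).
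\]
We call $q$ a \emph{$k$-mismatch occurrence} if $d_q(S)\le k$, and $c_k(S)$ denotes the number of such $q$.

\begin{lemma}[{\cite[Theorem III.1]{CKW20}}]\label{lem:dichotomy}
Let $|T|\ge m$ and $K\in[1,m]$. Then $c_K(T)\le 576K|T|/m$, or there is a primitive string $Q$ with $|Q|\le m/(128K)$ and $\disth(P,Q^\infty[0,m-1])\le 2K$.
\end{lemma}

\begin{lemma}[{\cite[Theorem I.7]{CKW20}}]\label{lem:periodic}
Let $m\le|T|\le 3m/2$ and $K\in[0,m]$, and let $0$ and $|T|-m$ be $K$-mismatch occurrences in $T$. Let $d\ge 2K$ be a positive integer, and let $Q$ be primitive with $|Q|\le m/(8d)$ and $\disth(P,Q^\infty[0,m-1])\le d$. Then $\disth(T,Q^\infty[0,|T|-1])\le 3d$, and every $K$-mismatch occurrence in $T$ is a multiple of $|Q|$.
\end{lemma}

\begin{lemma}[Maximal-length sequences~\cite{Gol67}]\label{lem:mseq}
For every $w=2^j-1$ with $j\ge1$ there is a string $Y\in\{\pm1\}^w$ with $\sum_{x=0}^{w-1}Y[x]\,Y[(x+y)\bmod w]=-1$ for all $y\in[1,w-1]$.
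\end{lemma}

\subsection{Privacy Definition and Problem Definitions}
Two strings of equal length are \emph{neighbouring} if their Hamming distance is one. Two sets are neighbouring if their symmetric difference has one element. An algorithm is \emph{$\epsilon$-differentially private} if, for neighbouring inputs, the probabilities of any set of outputs differ by a factor of at most $e^\epsilon$. A real function has \emph{sensitivity one} if its values on neighbouring inputs differ by at most one.

\begin{definition}[$k$-approximate pattern matching~\cite{Ste24}]
Let $k'=(1+\gamma)k+\alpha$. A \emph{witness} is a position $q$ with $d_q(S)\le k'$.
\begin{enumerate}
\item \emph{Reporting:} output a set of witnesses that contains every $k$-mismatch occurrence.
\item \emph{Counting:} output $c$ with $c_k(S)\le c\le c_{k'}(S)$, and a witness if $c>0$.
\item \emph{Existence:} output a witness or NO, where NO is allowed only if $c_k(S)=0$.
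\end{enumerate}
\end{definition}

\subsection{Privacy Preliminaries}
We use three standard facts~\cite{DR14}. Post-processing preserves privacy. Privacy parameters add up under adaptive composition. On inputs at distance $t$, output probabilities differ by a factor of at most $e^{\epsilon t}$ (\emph{group privacy}). In the next lemmas, $\ell\ge1$ is a parameter.

\begin{lemma}[Sparse vector technique~{\cite[Section 3.6]{DR14}}]\label{lem:svt}
Let $f_1,\dots,f_N$ have sensitivity one, where $N\le e^\ell$. Add $\Lap(2/\epsilon)$ noise to a threshold $\tau$ and independent $\Lap(4/\epsilon)$ noise to each $f_i$. Return the first index $i$ whose noisy value reaches the noisy threshold, or $i=\infty$ if there is none. This is $\epsilon$-differentially private. With $a=16\ell/\epsilon$ and probability at least $1-2e^{-\ell}$, we have $f_{i'}\le\tau+a$ for all $i'<i$, and $f_i\ge\tau-a$ if $i<\infty$.
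\end{lemma}

\begin{lemma}[$L_\infty$ mechanism~\cite{HT10,SU16}]\label{lem:linf}
Adding noise $z$ with density proportional to $e^{-\epsilon\|z\|_\infty}$ to $t$ functions of sensitivity one is $\epsilon$-differentially private. The norm $\|z\|_\infty$ is Gamma distributed with shape $t$ and scale $1/\epsilon$, so it is at most $2(t+\ell)/\epsilon$ with probability at least $1-e^{-\ell}$.
\end{lemma}

We use the exponential mechanism~\cite{MT07} with a base distribution that may itself depend on the data.

\begin{lemma}\label{lem:em}
Let $\pi_X$ be the output distribution, on a countable set, of an $\epsilon_0$-differentially private algorithm with input $X$. Let $L(y,X)\ge0$ have sensitivity one for each $y$. Sampling $y$ with probability proportional to $\pi_X(y)e^{-\epsilon_1L(y,X)}$ is $2(\epsilon_0+\epsilon_1)$-differentially private. If $\pi_X(\{y:L(y,X)=0\})\ge e^{-H}$, then $L(y,X)\le(H+\ell)/\epsilon_1$ with probability at least $1-e^{-\ell}$.
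\end{lemma}
\begin{proof}
Between neighbouring inputs, each weight, and hence also the total weight, changes by a factor of at most $e^{\epsilon_0+\epsilon_1}$. The total weight is at least $e^{-H}$, and the outputs with $L>(H+\ell)/\epsilon_1$ have total weight at most $e^{-H-\ell}$.
\end{proof}

\section{Upper bounds}\label{sec:upper}
We set $\ell=C_0\ln(n/\beta)$ for a large absolute constant $C_0$, and $a=16\ell/\epsilon$. An event holds \emph{with high probability} if it fails with probability $O(n^{c})e^{-\ell}$ for an absolute constant $c$. For large $C_0$, this is at most $\beta$, and every quantity of size $O(n)$ is at most $e^\ell$.

It suffices to design $O(\epsilon)$-differentially private algorithms, since dividing $\epsilon$ by a constant changes our bounds by a constant factor. Whenever our error bound exceeds $m-k$, we return all positions. In particular, we may assume $\ell/\epsilon\le m$, which implies $\ln(e/\epsilon)\le\ell$.

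\subsection{The Sparse Vector Technique and Counting}
Let $\Find(\tau)$ be Lemma~\ref{lem:svt} applied to the functions $-d_q$ with threshold $-(\tau+a+1)$. With high probability, every position that it passes over has $d_q>\tau$, and a position that it returns has $d_q\le\tau+2a+1$.

\begin{theorem}\label{thm:count}
The counting variant can be solved with $\epsilon$-differential privacy, $\gamma=0$ and $\alpha=O(\ell/\epsilon)$, with high probability.
\end{theorem}
\begin{proof}
Let $\delta_1\le\dots\le\delta_N$ be the $N=n-m+1$ distances $d_q(S)$ in sorted order. Apply Lemma~\ref{lem:svt} to $\delta_1,\dots,\delta_N$ with threshold $k+a+1$. Output $c=i-1$ if it returns $i<\infty$, and $c=N$ otherwise. If $c>0$, output the result of $\Find(k+2a+1)$ as the witness.

\textbf{Privacy analysis.} Changing one letter changes every $d_q$ by at most one. It therefore changes the $i$th smallest of them by at most one. So both calls are $\epsilon$-differentially private.

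\textbf{Accuracy analysis.} If $c<N$, then $\delta_{c+1}\ge k+1$. Hence $c\ge c_k(S)$. If $c>0$, then $\delta_c\le k+2a+1$, and hence $c\le c_{k+2a+1}(S)$. In that case $\Find$ cannot pass over all positions, and it returns one with $d_q\le k+4a+2$.
\end{proof}

\subsection{Reporting with Constant Multiplicative Error}\label{sec:const}
Split $[0,n-m]$ into blocks of $\lfloor m/2\rfloor+1$ consecutive starting positions, where the last block may be shorter. The \emph{window} of a block is the substring covered by its alignments. A window has length at most $3m/2$, and each letter of $S$ lies in at most three windows. We process the windows independently, which costs a factor of three in privacy. From now on we consider one window $T$.

Run $\Find(k)$ on $T$ from left to right, and again from right to left. Call the results $i$ and $j$. If one of them is $\infty$, or if $j<i$, then with high probability $T$ has no $k$-mismatch occurrence, and we report nothing. Otherwise, with high probability all $k$-mismatch occurrences lie in $[i,j]$, and
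\[
d_i(T),\,d_j(T)\le K_0:=\lceil k+2a+1\rceil .
\]
We replace $T$ by $T[i,j+m-1]$ and renumber so that $i=0$. Let $Z_0$ be $P$ followed by the last $j$ letters of $P$, and let
\[
R_0=\{q\in[0,j]: d_q(Z_0)\le k+2K_0\}.
\]
Both $Z_0$ and $R_0$ are functions of $P$ and of the private outputs.

\begin{lemma}\label{lem:reference}
With high probability, $\disth(T,Z_0)\le 2K_0$, the set $R_0$ contains all $k$-mismatch occurrences in $T$, and $d_q(T)\le 5k+O(\ell/\epsilon)$ for all $q\in R_0$.
\end{lemma}
\begin{proof}
The strings $T$ and $Z_0$ differ in at most $d_0(T)$ of their first $m$ positions and in at most $d_j(T)$ of their last $j$ positions. Thus $|d_q(T)-d_q(Z_0)|\le2K_0$ for all $q$. So $R_0$ contains the $k$-mismatch occurrences, and $d_q(T)\le k+4K_0$ on $R_0$.
\end{proof}

Reporting $R_0$ already gives $\gamma=4$ for every pattern. To remove the multiplicative error, we need a reference string with one more property.

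\begin{lemma}\label{lem:sparse}
Let $K=2592K_0$. From $P$ and $j$ one can compute a string $Z$ of length $|T|$ and a set $R\subseteq[0,j]$ such that the following holds with high probability, where $E_q=\{x\in[q,q+m-1]:Z[x]\ne P[x-q]\}$.
\begin{enumerate}
\item $R$ contains all $k$-mismatch occurrences in $T$, and $\disth(T,Z)\le K$.
\item Each $E_q$ with $q\in R$ has at most $K$ elements, and each position lies in at most $K$ of these sets.
\end{enumerate}
The second property holds always.
\end{lemma}
\begin{proof}
Let $K_1=3K_0\ge k+2K_0$, so that $K=864K_1$. If $|R_0|\le K$, take $Z=Z_0$ and $R=R_0$. Then $|E_q|=d_q(Z_0)\le K_1$, and Lemma~\ref{lem:reference} gives the first property.

Otherwise $K_1\le m$ and $c_{K_1}(Z_0)>864K_1\ge576K_1|Z_0|/m$. Lemma~\ref{lem:dichotomy} gives a primitive $Q$ with $|Q|\le m/(128K_1)$ and $\disth(P,Q^\infty[0,m-1])\le2K_1$. Take $Z=Q^\infty[0,|T|-1]$, and let $R$ consist of the multiples of $|Q|$ in $[0,j]$. Lemma~\ref{lem:periodic}, with threshold $K_1$ and $d=2K_1$, gives the first property. For $q\in R$ we have $E_q=q+E_0$, and $|E_0|\le 2K_1$. This gives the second property.
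\end{proof}

\subsection{Counting Queries on Sparse Set Systems}\label{sec:sets}
In this subsection the private input is a subset $X$ of a finite public universe. Privacy holds for all $X$. For accuracy we assume $|X|\le K$, where $K$ is an integer with $\ell/\epsilon\le K=O(n)$. We begin with intervals, using the private partition of Dwork, Naor, Reingold and Rothblum~\cite{DNRR15}.

\begin{lemma}\label{lem:intervals}
If the universe is $[0,N-1]$ with $N\le n$, then a $2\epsilon$-differentially private algorithm estimates $|X\cap[x,x']|$ for all intervals with error $O(\ell/\epsilon+\sqrt{K/\epsilon})$, with high probability.
\end{lemma}
\begin{proof}
Let $\mu=2a+\sqrt{K/\epsilon}$. Starting with $x_0=0$, apply Lemma~\ref{lem:svt} with threshold $\mu$ to $|X\cap[x_0,x]|$ for $x=x_0,x_0+1,\dots$. When it stops, close the segment $[x_0,x]$ and restart at $x+1$. The probability of a given partition is a product with one factor per segment, and each factor depends only on the part of $X$ in its segment. So this step is $\epsilon$-differentially private.

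With high probability, every segment has at most $\mu+a+1$ elements of $X$, and every segment but the last has at least $\mu/2$. Hence there are $t\le 2K/\mu+1$ segments. Release the $t$ prefix counts at the ends of the segments by Lemma~\ref{lem:linf}, with error $O((t+\ell)/\epsilon)=O(\mu)$. Every interval count is within $O(\mu)$ of a difference of two such prefix counts, where we include the empty prefix.
\end{proof}

For the rest of the subsection, $(A_q)_{q\in R}$ is a public \emph{$K$-sparse system} with $|R|\le n$. This means that each set has at most $K$ elements and each element lies in at most $K$ sets. We want to estimate
\[
f_q(X)=|X\cap A_q|\qquad\text{for all }q\in R.
\]

\subsubsection{Local search and layers}
A greedy algorithm pays for privacy in each of its steps. The next lemma samples all steps at once, and its output is still nearly a local optimum.

\begin{lemma}\label{lem:local}
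Consider a set of $N$ moves, and let $G(\sigma,X)$ be a bounded function of a finite sequence $\sigma$ of moves and of $X$, with sensitivity one for each $\sigma$. Let $e^\lambda\ge2N$. Sampling $\sigma$ with probability proportional to $\exp(\epsilon_1G(\sigma,X)-\lambda|\sigma|)$ is $2\epsilon_1$-differentially private, and
\[
\E\sum_{\text{moves }o}\exp\big(\epsilon_1(G(\sigma o,X)-G(\sigma,X))\big)\le e^\lambda .
\]
\end{lemma}
\begin{proof}
The total weight is finite because $Ne^{-\lambda}\le1/2$. Privacy follows as in Lemma~\ref{lem:em}. Moreover,
\[
\Pr(\sigma)\exp\big(\epsilon_1(G(\sigma o,X)-G(\sigma,X))\big)=e^\lambda\Pr(\sigma o).
\]
Sum this over all pairs $(\sigma,o)$, and note that the sequences $\sigma o$ are distinct.
\end{proof}

\begin{corollary}\label{cor:cover}
For $\mu>0$, a $(6\ell/\mu)$-differentially private algorithm selects, with high probability, at most $3K/\mu+1$ of the sets $A_q$, whose union $C$ satisfies $|(X\cap A_q)\setminus C|\le\mu$ for all $q\in R$.
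\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:local} with the indices $q$ as moves, $G(\sigma,X)=|X\cap\bigcup_{q\in\sigma}A_q|$, $\lambda=2\ell$ and $\epsilon_1=3\ell/\mu$. By Markov's inequality, the probability that some move gains more than $\mu$ is at most $e^{2\ell-3\ell}$. The empty sequence has weight $1$, and the sequences of length $t$ have total weight at most $e^{3\ell K/\mu-\ell t}$. So $|\sigma|>3K/\mu+1$ has probability at most $2e^{-\ell}$.
\end{proof}

Let $\mu_i=K/2^i$, and let $J$ be the largest integer with $\mu_J\ge\ell/\epsilon$. Then $\mu_J<2\ell/\epsilon$ and $J=O(\log(2n))$. The \emph{layering step} runs Corollary~\ref{cor:cover} with $\mu=\mu_i$ for $i=1,\dots,J$. Its total privacy parameter is at most $12\ell/\mu_J\le12\epsilon$. If some run selects more than $3\cdot2^i+1$ sets, we stop with an arbitrary output.

Let $C_i$ be the union of the sets selected in runs $1,\dots,i$, with $C_0=\emptyset$. Define
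\[
R_i=\{q:|A_q\cap C_i|>\mu_i\},\qquad
A_q^i=\begin{cases}A_q\cap C_i&\text{if }q\in R_i,\\ \emptyset&\text{otherwise.}\end{cases}
\]
The sets $C_i$, $R_i$ and $A^i_q$ grow with $i$. We have $|C_i|\le8\cdot2^iK$. Each element lies in at most $K$ sets, so $|R_i|\le K|C_i|/\mu_i$. Therefore
\begin{equation}\label{eq:sizes}
|C_i|,\ |R_i|\le M_i:=8\cdot4^iK .
\end{equation}

Call a set $W$ \emph{admissible} if
\[
|W\cap(A_q\setminus A_q^i)|\le2\mu_i\qquad\text{for all }q\in R\text{ and }i\in[0,J].
\]
Subsets of admissible sets are admissible. With high probability $X$ is admissible: at most $\mu_i$ elements of $X\cap A_q$ lie outside $C_i$, and $|A_q\cap C_i|\le\mu_i$ if $q\notin R_i$. Put $\bar f_q(W)=|W\cap A_q^J|$. For admissible $X$,
\begin{equation}\label{eq:tail}
0\le f_q(X)-\bar f_q(X)\le 2\mu_J<4\ell/\epsilon .
\end{equation}

\subsubsection{Guessing the answers}
The next lemma involves no privacy. It says that the answers for a small set can be guessed with a probability that is not too small. The guess consists of a sample and of corrections for the few queries on which the sample fails.

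\begin{lemma}\label{lem:guess}
Consider at most $M$ sets $B_q$ over at most $M$ elements. Let $0<r\le M$, $\nu>0$ and $0<p\le1$, and put $\Lambda=\ln(eM/(pr))$ and $b=\sqrt{12\nu\Lambda/p}$. There is a finitely supported random vector $V$ such that every $W$ with $|W|\le r$ and $\max_q|W\cap B_q|\le\nu$ satisfies
\[
\Pr\big(\,|V_q-|W\cap B_q||\le b\text{ for all }q\,\big)\ge\exp\big(-O(1+pr\ln(eM/r))\big).
\]
\end{lemma}
\begin{proof}
Let $s=16Me^{-4\Lambda}$. Since $\Lambda\ge1$, we have $s\le M/2$. Let $\Gamma$ contain each element independently with probability $p$. Choose uniformly a subset $\Gamma'\subseteq\Gamma$ of size at most $4pr$, and choose uniformly an integer vector $z$ with $\|z\|_1\le s$. Set
\[
V_q=\min(\nu,|\Gamma'\cap B_q|/p)+bz_q .
\]

Fix $W$, and let $e_q=|W\cap B_q|-\min(\nu,|W\cap\Gamma\cap B_q|/p)$. The estimate $|W\cap\Gamma\cap B_q|/p$ is unbiased, has variance at most $\nu/p$, and has independent summands in $[0,1/p]$. Taking the minimum with $\nu$ does not increase its error, and it ensures $|e_q|\le\nu$. Bernstein's inequality thus gives
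\[
\Pr(|e_q|\ge t)\le2\exp(-pt^2/(3\nu))\qquad\text{for all }t>0.
\]
Let $z_q^*$ be $e_q/b$ rounded towards zero. Then $\E|z^*_q|\le\sum_{t\ge1}2e^{-4\Lambda t^2}\le4e^{-4\Lambda}$, and so $\E\|z^*\|_1\le s/4$.

By Markov's inequality, with probability at least $1/4$ we have $|\Gamma|\le4pM$, $|W\cap\Gamma|\le4pr$ and $\|z^*\|_1\le s$ simultaneously. For such $\Gamma$, the choice $\Gamma'=W\cap\Gamma$, $z=z^*$ has error at most $b$. By Fact~\ref{fact:count}, there are at most $(eM/r)^{4pr}$ choices for $\Gamma'$. The logarithm of the number of choices for $z$ is at most $s(4\Lambda+3)=O(Me^{-\Lambda})=O(pr)$.
\end{proof}

\subsubsection{Refinement}
Fix the outcome of the layering step and a set $R'\subseteq R$. For $y\in\mathbb R^{R'}$ and $b\ge0$, define
\begin{equation}\label{eq:loss}
L(y,b,X)=\min\Big(\{2K\}\cup\big\{|X\triangle X'|: X'\text{ admissible},\ \max_{q\in R'}|\bar f_q(X')-y_q|\le b\big\}\Big).
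\end{equation}
Thus $L$ is the number of changes to $X$ after which $y$ becomes accurate, capped at $2K$. It has sensitivity one. Algorithm~\ref{alg:refine} halves the bound on $L$ in each round and increases $b$ by a small amount.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Refinement}\label{alg:refine}
\KwInput{private set $X$, layers, level $j_0$, vector $y$, tolerance $b$}
\KwOutput{estimates of $f_q(X)$ for $q\in R'$}
\For{$j=j_0,\dots,J$}{
$\pi\leftarrow$ distribution of $y+V-V'$, where $V,V'$ are independent copies of $V^{(j)}$\;
$b\leftarrow b+2\sum_{i=j}^Jb_i$\;
$\epsilon_j\leftarrow(H_j+\ell)/\mu_{j+1}$\;
draw a new $y$ with probability proportional to $\pi(y)\exp(-\epsilon_jL(y,b,X))$\;
}
\textbf{output} $y$\;
\end{algorithm}

\begin{lemma}\label{lem:refine}
Let $j_0\in[0,J]$, and let $R'$, $y$ and $b$ be public. For suitable $V^{(j)}$, $b_i$ and $H_j$, Algorithm~\ref{alg:refine} is $O(\epsilon)$-differentially private. If $X$ is admissible and $L(y,b,X)\le\mu_{j_0}$, then with high probability it estimates all $f_q(X)$, $q\in R'$, with error
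\[
b+O(\ell/\epsilon+\Phi),\qquad\text{where}\quad \Phi=\sqrt{\mu_{j_0}(j_0+1)(j_0+1+\ln(1/\epsilon))/\epsilon}.
\]
\end{lemma}
\begin{proof}
For $i\in[j_0,J]$, let $p_i=\epsilon\,2^{-(i-j_0)/2}/(j_0+1)$. Fix $j\in[j_0,J]$ and write $A^J_q$ as the disjoint union
\[
A_q^J=A_q^j\cup\bigcup_{i=j+1}^J(A_q^i\setminus A_q^{i-1}).
\]
This gives one set system for each level $i\in[j,J]$. By~\eqref{eq:sizes}, level $i$ has at most $M_i$ elements and at most $M_i$ non-empty sets. An admissible $W$ with $|W|\le\mu_j$ meets each set of level $i$ in at most $4\mu_i$ elements. For $i=j$ this follows from the size of $W$, and for $i>j$ it follows from admissibility at level $i-1$.

Apply Lemma~\ref{lem:guess} to level $i$ with $M=M_i$, $r=\mu_j$, $\nu=4\mu_i$ and $p=p_i$, and guess $0$ for the empty sets. As $M_i/\mu_j\le8^{i+1}$, we have $\ln(eM/r)=O(i+1)$ and $\Lambda=O(i+1+\ln(1/\epsilon))$. So the error of level $i=j_0+t$ is bounded by a number
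\begin{equation}\label{eq:bi}
b_i=O\Big(\sqrt{\mu_i(i+1+\ln(1/\epsilon))/p_i}\Big)=O\big(2^{-t/4}\sqrt{t+1}\,\Phi\big)
\end{equation}
that does not depend on $j$. Let $V^{(j)}$ be the sum of independent guesses for the levels $j,\dots,J$. For every admissible $W$ with $|W|\le\mu_j$,
\begin{equation}\label{eq:guess}
\Pr\Big(\|V^{(j)}-\bar f(W)\|_\infty\le\sum_{i=j}^Jb_i\Big)\ge e^{-H_j/2},\qquad
H_j=O\Big(\ell+\mu_j\sum_{i=j}^Jp_i(i+1)\Big).
\end{equation}
Here we used $J+1=O(\ell)$. The numbers $b_i$ and $H_j$ depend only on the parameters.

\textbf{Privacy analysis.} The distribution $\pi$ depends only on earlier outputs. By Lemma~\ref{lem:em}, round $j$ is $2\epsilon_j$-differentially private, and
\[
\sum_{j=j_0}^J\epsilon_j=O\Big(\frac{\ell}{\mu_J}+\sum_{t=0}^{J-j_0}(t+1)\,p_{j_0+t}\,(j_0+t+1)\Big)=O(\epsilon).
\]

\textbf{Accuracy analysis.} We show by induction that $L(y,b,X)\le\mu_j$ at the start of round $j$. Suppose this holds. Since $\mu_j<2K$, the minimum in~\eqref{eq:loss} is attained by an admissible $X'$. The sets $X\setminus X'$ and $X'\setminus X$ are admissible and have at most $\mu_j$ elements each, and
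\[
\bar f(X)=\bar f(X')+\bar f(X\setminus X')-\bar f(X'\setminus X).
\]
By~\eqref{eq:guess}, with probability at least $e^{-H_j}$ the vector $y+V-V'$ is within $b+2\sum_{i\ge j}b_i$ of $\bar f(X)$ on $R'$. In that case its loss under the new tolerance is zero, because $X$ itself is admissible. By Lemma~\ref{lem:em}, the new $y$ has loss at most $\mu_{j+1}$ with probability at least $1-e^{-\ell}$.

After the last round, $y$ is within $b+\mu_{J+1}$ of $\bar f(X)$ on $R'$, for the final value of $b$. By~\eqref{eq:bi}, the tolerance has grown by $2\sum_t(t+1)b_{j_0+t}=O(\Phi)$ in total. The claim follows from~\eqref{eq:tail}.
\end{proof}

\begin{corollary}\label{cor:sparse}
For a $K$-sparse system, an $O(\epsilon)$-differentially private algorithm estimates all $f_q(X)$ with error $O(\ell/\epsilon+\sqrt{\epsilon^{-1}K\ln(e/\epsilon)})$, with high probability.
\end{corollary}
\begin{proof}
Run the layering step, and apply Lemma~\ref{lem:refine} with $R'=R$, $j_0=0$, $y=0$ and $b=0$. The admissible set $X'=\emptyset$ shows that $L(0,0,X)\le K=\mu_0$.
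\end{proof}

\subsection{Reporting with Optimal Error}
If all relevant distances in a window are estimated with error at most $\xi$, we report the positions whose estimate is at most $k+\xi$. This gives $\gamma=0$ and $\alpha=2\xi$.

\subsubsection{\texorpdfstring{The case $k\le m/2$}{The case of small k}}
\begin{theorem}\label{thm:small}
For every $P$ and $k$, the reporting variant can be solved with $\epsilon$-differential privacy, $\gamma=0$ and $\alpha=O(\ell/\epsilon+\sqrt{\epsilon^{-1}k\ln(e/\epsilon)})$, with high probability.
\end{theorem}
\begin{proof}
Compute $Z$ and $R$ for the window $T$ as in Lemma~\ref{lem:sparse}. Here $\ell/\epsilon\le K=O(k+\ell/\epsilon)=O(n)$. Define
\[
X_1=\{x:T[x]\ne Z[x]\},\qquad X_2=\{(x,T[x]):x\in X_1\},\qquad F_q=\{(x,P[x-q]):x\in E_q\}.
\]
Consider a position $x\in[q,q+m-1]$. If $x\notin E_q$, then alignment $q$ has a mismatch at $x$ exactly when $x\in X_1$. If $x\in E_q$, then it has a mismatch at $x$ unless $(x,P[x-q])\in X_2$. Hence
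\begin{equation}\label{eq:identity}
d_q(T)=|E_q|+|X_1\cap[q,q+m-1]|-|X_1\cap E_q|-|X_2\cap F_q| .
\end{equation}
The first term is public. We estimate the second by Lemma~\ref{lem:intervals}. The systems $(E_q)_{q\in R}$ and $(F_q)_{q\in R}$ are $K$-sparse, and we estimate the last two terms by Corollary~\ref{cor:sparse}.

\textbf{Privacy analysis.} The string $Z$ and the set $R$ depend on $T$ only through two calls to $\Find$. Given $Z$, changing one letter of $T$ changes $X_1$ by at most one element and $X_2$ by at most two. Composition and group privacy give $O(\epsilon)$-differential privacy.

\textbf{Accuracy analysis.} With high probability, $|X_1|=|X_2|\le K$ and $R$ contains all $k$-mismatch occurrences. The error for each $q\in R$ is then $O(\ell/\epsilon+\sqrt{\epsilon^{-1}K\ln(e/\epsilon)})$. Now use $K=O(k+\ell/\epsilon)$ and $\ln(e/\epsilon)\le\ell$.
\end{proof}

For $k\le m/2$, this is the bound of Theorem~\ref{thm:main}.

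\subsubsection{\texorpdfstring{The case $k>m/2$}{The case of large k}}
Now the question is whether an alignment has at least $u=m-k$ matches, and $u$ may be far smaller than $m$. We start the refinement at a level with $\mu_{j_0}=\Theta(u)$. To reach that level, we apply Lemma~\ref{lem:local} to multiplicative weight updates.

\begin{theorem}\label{thm:large}
For every $P$ and $k>m/2$, the reporting variant can be solved with $\epsilon$-differential privacy, $\gamma=0$ and $\alpha=O(\ell/\epsilon+\Psi)$, with high probability.
\end{theorem}
\begin{proof}
Let $T$ be a window, let $R$ be its set of starting positions, and let $K=2m$. Define
\[
A_q=\{(q+x,P[x]):x\in[0,m-1]\},\qquad X=\{(x,T[x]):x\in[0,|T|-1]\}.
\]
This system is $K$-sparse, $|X|\le K$, and $f_q(X)=m-d_q(T)$. Changing one letter changes $X$ by two elements. Put
\[
\theta=\frac uK<\frac14,\qquad D=\ln\frac1\theta,\qquad\Lambda=2\ln\frac{8K}{\epsilon u},\qquad\eta=\sqrt{\frac{D\Lambda}{4\epsilon u}},\qquad b=16\eta u .
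\]
Then $b=8\sqrt{uD\Lambda/\epsilon}=\Theta(\Psi)$. If $u<4\ell/\epsilon$ or $u<256D\Lambda/\epsilon$, then $u=O(\ell/\epsilon+\Psi)$ and we return all positions. So assume that neither holds. Then $\eta\le1/32$ and $b\le u/2$. Run the layering step, and write $B_q=A_q^J$ and $\trunc(t)=\min(t,3u)$.

\textbf{Step 1: a guess from multiplicative weights.}
A sequence $\sigma$ of moves defines a weight $v_e\in[\theta,1+\theta]$ for each element $e$ of the universe. Initially all weights are $\theta$. The move $(q,\pm)$ multiplies the weights on $B_q$ by $\exp(\pm\eta)$ and then clips them to $[\theta,1+\theta]$. Let $x_e=1+\theta$ for $e\in X$ and $x_e=\theta$ otherwise, and define
\[
G(\sigma,X)=\frac1D\sum_e(x_e\ln v_e-v_e).
\]
This has sensitivity one, since $|\ln v_e|\le D$. There are at most $K$ moves. Sample $\sigma$ by Lemma~\ref{lem:local} with $\epsilon_1=\epsilon$ and $\exp(\lambda)=2K$. Writing $v(B_q)=\sum_{e\in B_q}v_e$, let
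\[
\hat f_q=v(B_q)-\theta|B_q|,\qquad \delta_q=|\bar f_q(X)-\hat f_q|,\qquad \delta_q'=|\trunc(\bar f_q(X))-\trunc(\hat f_q)|\le\delta_q .
\]

The function $t\mapsto x_e\ln t-t$ is concave and has its maximum at $x_e\in[\theta,1+\theta]$. So clipping never decreases $G$. We also have $x(B_q)-v(B_q)=\bar f_q(X)-\hat f_q$ and $\exp(\pm\eta)-1\le\pm\eta+\eta^2$. Hence one of the two moves $(q,\pm)$ increases $G$ by at least
\[
\big(\eta\delta_q-\eta^2v(B_q)\big)/D .
\]
Suppose $\delta'_q\ge b$. Then one of $\bar f_q(X)$ and $\hat f_q$ is below $3u$, so $v(B_q)\le\hat f_q+u\le4u+\delta_q$. The increase is then at least
\[
\frac{\eta\delta_q'/2-4\eta^2u}{D}\ge\frac{\eta\delta'_q}{4D}=\frac{\Lambda}{\epsilon}\cdot\frac{\delta_q'}{b}.
\]

Let $z^*_q$ be $(\trunc(\bar f_q(X))-\trunc(\hat f_q))/b$ rounded towards zero. Since $\exp(\Lambda t)\ge t\exp(\Lambda)$ for $t\ge1$, Lemma~\ref{lem:local} gives $\E\|z^*\|_1\le2K\exp(-\Lambda)$. With probability at least $1/2$, therefore, $\|z^*\|_1\le s:=4K\exp(-\Lambda)$. By Fact~\ref{fact:count}, the logarithm of the number of $z\in\mathbb Z^R$ with $\|z\|_1\le s$ is at most
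\[
s(\Lambda+2)\le8K\exp(-\Lambda/2)=\epsilon u .
\]
Choose such a $z$ uniformly, and let $\pi_X$ be the distribution of the vector $(\trunc(\hat f_q)+bz_q)_{q\in R}$. This distribution is $2\epsilon$-differentially private. With probability at least $\exp(-\epsilon u-1)$, the vector is within $b$ of $(\trunc(\bar f_q(X)))_{q\in R}$.

\textbf{Step 2: selection.}
Choose $j_0$ with $u/4<\mu_{j_0}\le u/2$. Then $j_0\le J$ and $j_0+1=O(D)$. Let $L'$ be the loss~\eqref{eq:loss} for the index set $R$ and tolerance $b$, with $\trunc(\bar f_q(X'))$ in place of $\bar f_q(X')$. Draw $y$ by Lemma~\ref{lem:em} with base distribution $\pi_X$, loss $L'$ and $\epsilon_1=(\epsilon u+1+\ell)/\mu_{j_0}=O(\epsilon)$.

\textbf{Step 3: refinement.}
Report all $q$ with $y_q>2u$. On the remaining set $R'$, run Algorithm~\ref{alg:refine} with $j_0$, $y$ and $b$, and report according to its estimates.

\textbf{Privacy analysis.} Step 1 only defines the base distribution for Step 2. The layering step, Step 2 and Step 3 are each $O(\epsilon)$-differentially private.

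\textbf{Accuracy analysis.} With high probability $X$ is admissible, so $\pi_X$ gives probability at least $\exp(-\epsilon u-1)$ to vectors of loss zero. By Lemma~\ref{lem:em}, with high probability there is an admissible $X'$ with $|X\triangle X'|\le\mu_{j_0}\le u/2$ and $|\trunc(\bar f_q(X'))-y_q|\le b\le u/2$ for all $q$.

If $y_q>2u$, then $f_q(X)\ge\bar f_q(X')-u/2\ge u$, so $q$ is a $k$-mismatch occurrence. If $y_q\le2u$, then $\trunc(\bar f_q(X'))<3u$, so the cap is inactive and $|\bar f_q(X')-y_q|\le b$. Hence $L(y,b,X)\le\mu_{j_0}$ for the index set $R'$. By Lemma~\ref{lem:refine}, the error on $R'$ is
\[
b+O\big(\ell/\epsilon+\sqrt{uD(D+\ln(1/\epsilon))/\epsilon}\big)=O(\ell/\epsilon+\Psi).\qedhere
\]
\end{proof}

Theorems~\ref{thm:count}, \ref{thm:small} and~\ref{thm:large}, together with the algorithm that returns all positions, prove Theorem~\ref{thm:main}.

\section{Lower bounds}\label{sec:lower}
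Replacing $\alpha$ by $\gamma k+\alpha$, we may assume $\gamma=0$. We assume $n\ge2m$ and use the alphabet $\{+1,-1,0,\#\}$. The letter $\#$ appears only in patterns.

\subsection{The Logarithmic Term}
We first adapt the packing argument of~\cite{Ste24}. With a suitable pattern we can use all $n-m+1$ alignments, and not only $n/m$ disjoint ones.

\begin{lemma}\label{lem:lowerlog}
There is a pattern for which each of the three variants, with failure probability at most $\beta$, requires $\alpha+1\ge x/4$, where $x=\min\{m-k,\ \ln(n/\beta)/(3\epsilon)\}$.
\end{lemma}
\begin{proof}
We may assume $x\ge1$. Let $w=2^j-1$ be the largest number of this form with $w\le x$, and take $Y$ from Lemma~\ref{lem:mseq}. Define
\[
P=Y\,\#^k\,0^{m-k-w},\qquad S_i=0^i\,Y\,0^{n-i-w}\quad\text{for }i\in[0,n-m].
\]
Then $d_i(S_i)=k$. The string $Y$ agrees with each non-trivial shift of itself in at most $(w-1)/2$ positions, so $d_q(S_i)\ge k+(w+1)/2$ for $q\ne i$. Also, $d_q(0^n)=k+w$ for all $q$.

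Suppose $\alpha<(w+1)/2$. Every correct output on $S_i$ names $i$ and no other position, and no correct output on $0^n$ names a position. Since $\disth(S_i,0^n)=w$, group privacy gives
\[
\beta\ge(n-m+1)(1-\beta)e^{-\epsilon w}\ge\frac{n+2}{3}\,e^{-\epsilon w}\ge n^{1/3}e^{-\epsilon w}.
\]
So $e^{\epsilon w}>(n/\beta)^{1/3}$, which contradicts $w\le x$. Thus $\alpha\ge(w+1)/2>x/4$.
\end{proof}

\subsection{The Square-Root Term}
We build a pattern whose alignments compute inner products with a family of sign vectors. We then choose $s$ of these vectors at random and build a sparse string that correlates with all of them. A correct output narrows down many of the chosen vectors. This reveals more than privacy allows for a string so close to $0^n$. We do not optimize the constants.

\begin{lemma}\label{lem:lowersqrt}
There is an absolute constant $C$ such that, if $\kappa\ge C\epsilon^{-1}\ln(e\rho/\epsilon)$, then for some pattern the reporting variant with success probability at least $2/3$ requires $\alpha+1=\Omega(\min\{\kappa,\Psi\})$.
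\end{lemma}
\begin{proof}
\textbf{Parameters.} Let
\[
g_0=100\cdot2^{16},\qquad g=g_0+\lfloor\log_{32}(k/\kappa)\rfloor,\qquad \Lambda=g+\ln(1/\epsilon),\qquad W_0=\frac{\kappa}{3\cdot32^{g_0}} .
\]
Then $g=\Theta(\ln(e\rho))$ and $\Lambda=\Theta(\ln(e\rho/\epsilon))$. We choose $C$ so that $\epsilon W_0\ge2^{16}\Lambda$. Let
\[
s=\lceil100\,\epsilon W_0/\Lambda\rceil,\qquad t=\min(g,s),\qquad\theta=\sqrt{st/8}.
\]
We have $s\le200\,\epsilon W_0/\Lambda$ and $t\ge g_0$.

Let $\zeta$ be a sum of $s$ independent uniform signs, and let $p=\Pr(|\zeta|\ge\theta)$. We claim that $p\ge16^{-g}$. Split the signs into $t$ groups, each of size at least $s/(2t)$. By the Paley--Zygmund inequality and symmetry, a group of size $s'$ has sum at least $\sqrt{s'}/2$ with probability at least $3/32>1/16$. If this happens in all groups, then $\zeta\ge\theta$. This proves the claim.

Let $w=2^j-1$ be the largest number of this form with $gwp\le W_0$. It exists because $W_0\ge g$. Put
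\[
W=gwp,\qquad M=gw\cdot\E\big[|\zeta|\mathbf 1_{|\zeta|\ge\theta}\big]/s .
\]
Then $W_0/3\le W\le W_0$ and $W\theta/s\le M\le W$. Consequently,
\begin{equation}\label{eq:snr}
\frac{M^2}{W}\ge\frac{Wt}{8s}\ge\frac{t\Lambda}{4800\,\epsilon}\ge\frac{1024\Lambda}{\epsilon},
\end{equation}
and
\[
M\ge\frac{W_0}{3}\sqrt{\frac{t}{8s}}=\Omega\big(\min\{\kappa,\sqrt{\kappa g\Lambda/\epsilon}\}\big)=\Omega(\min\{\kappa,\Psi\}).
\]
So it suffices to derive a contradiction from the assumption $\alpha+1\le M/16$.

\textbf{The sign vectors.} Take $Y$ of length $w$ from Lemma~\ref{lem:mseq}. For $x\in[0,w-1]$, let $H[y,x]=Y[(x+y)\bmod w]$ for $y\in[0,w-1]$, and let $H[w,x]=1$. The columns of $H$ are orthogonal. A \emph{row} is a pair $r=(y,z)\in[0,w]\times\{\pm1\}^g$. Its sign vector is
\[
A_r[l,x]=z_l\,H[y,x],\qquad l\in[1,g],\ x\in[0,w-1].
\]
The rows with the same $y$ form a \emph{fibre}.

For a uniformly random row, the entries of $A_r$ are uniform and pairwise independent signs. For entries with different $l$, this is because the $z_l$ are independent. For entries with the same $l$, their product $H[y,x]H[y,x']$ is a uniform sign that is independent of $z_l$.

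\textbf{The pattern and the strings.} Let $\widehat Y=YY(+1)^w$. Row $y$ of $H$ occurs in $\widehat Y$ at offset $o(y)$, where $o(y)=y$ for $y<w$ and $o(w)=2w$. The \emph{core} is the concatenation, over all $z\in\{\pm1\}^g$, of the blocks $(z_1\widehat Y)\cdots(z_g\widehat Y)$. Its length is
\[
3\cdot2^ggw=3\cdot2^gW/p\le3\cdot32^gW_0\le k .
\]
Let $h=m-k-\lfloor W/2+3M/8\rfloor$. Since $M\le W\le m-k$, we have $0\le h\le m-k$. The pattern $P$ consists of the core, then copies of $\#$, then $0^h$, with total length $m$.

Let $T\in\{0,\pm1\}^{g\times w}$ have rows $T_1,\dots,T_g$, and let $|T|$ be its number of non-zero entries. Define $S_T=0^m\,T_1\,0^{2w}\,T_2\,0^{2w}\cdots T_g$, padded with zeros to length $n$. For a row $r=(y,z)$, let $q(r)\in[0,m]$ be the alignment that places $T_1$ at offset $o(y)$ in the block of $z$. These alignments are distinct, and we identify $r$ with $q(r)$.

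In this alignment, $T[l,x]$ faces $A_r[l,x]$, and the $h$ zeros of $P$ face zeros. So there are exactly $h+(|T|+\langle A_r,T\rangle)/2$ matches, and
\[
d_{q(r)}(S_T)=k+\lfloor W/2+3M/8\rfloor-\big(|T|+\langle A_r,T\rangle\big)/2 .
\]
Suppose that $||T|-W|\le M/8$. Using $\alpha+1\le M/16$, every correct output $I$ on $S_T$ then satisfies
\begin{equation}\label{eq:sandwich}
\{r:\langle A_r,T\rangle\ge7M/8\}\subseteq I\cap\{\text{rows}\}\subseteq\{r:\langle A_r,T\rangle\ge M/2\}.
\end{equation}

\textbf{Planting.} Draw rows $r_1,\dots,r_s$ independently and uniformly. Let $T[l,x]$ be the sign of $\sum_iA_{r_i}[l,x]$ if this sum has absolute value at least $\theta$, and $0$ otherwise. The vectors $(A_{r_1}[l,x],\dots,A_{r_s}[l,x])$ are uniform in $\{\pm1\}^s$, and they are pairwise independent over the pairs $(l,x)$. Therefore $|T|$ has mean $W$ and variance at most $W$.

By symmetry in $i$, each product $A_{r_i}[l,x]T[l,x]$ has mean $M/(gw)$. Its second moment is $p$. Hence $U_{i,l}=\sum_xA_{r_i}[l,x]T[l,x]$ has mean $M/g$ and variance at most $W/g$. Call $i$ \emph{typical} if
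\[
\sum_{l=1}^g(U_{i,l}-M/g)^2\le\frac{M^2}{64g}.
\]
By Markov's inequality and~\eqref{eq:snr}, a fixed $i$ is not typical with probability at most $64gW/M^2\le1/16$. By Chebyshev's inequality, $||T|-W|>M/8$ has probability at most $1/16$. Call $(r_1,\dots,r_s)$ \emph{good} if $||T|-W|\le M/8$ and at least $s/2$ indices are typical. The tuple is good with probability at least $1-1/16-1/8>3/4$.

\textbf{A correct output locates the planted rows.} Fix a good tuple and a correct output $I$ on $S_T$. We make three observations.
\begin{enumerate}
\item If $i$ is typical, then $\langle A_{r_i},T\rangle=\sum_lU_{i,l}\ge7M/8$ by Cauchy--Schwarz. So $r_i\in I$ by~\eqref{eq:sandwich}.
\item If $i$ is typical and $r_i=(y,z)$, then $\sum_lU_{i,l}^2\le(9/8)^2M^2/g$ and $\langle A_{(y,z')},T\rangle=\sum_lz_l'z_lU_{i,l}$. By Hoeffding's inequality over $z'$ and~\eqref{eq:sandwich}, $I$ contains at most a fraction $e^{-8g/81}\le e^{-g/11}$ of the fibre of $r_i$.
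\item The average of $\langle A_r,T\rangle^2$ over all rows is $|T|\le2W$. By~\eqref{eq:sandwich} and~\eqref{eq:snr}, $I$ contains at most a fraction $8W/M^2\le\epsilon/4$ of all rows.
\end{enumerate}
For an arbitrary output $I$, define $I'$ as follows. If $I$ contains more than a fraction $\epsilon/4$ of all rows, let $I'=\emptyset$. Otherwise, let $I'$ consist of the rows of $I$ in those fibres of which $I$ contains at most a fraction $e^{-g/11}$. In all cases, $I'$ contains at most a fraction $\varphi=\min(e^{-g/11},\epsilon/4)$ of the rows. Say that $I$ \emph{hits} a tuple if $r_i\in I'$ for at least $s/2$ indices $i$. By the three observations, if the tuple is good, then every correct output on $S_T$ hits it.

\textbf{Packing.} For a good tuple, $\disth(S_T,0^n)=|T|\le2W_0$. By group privacy, the output on $0^n$ hits this tuple with probability at least $\frac23e^{-2\epsilon W_0}$. So the output on $0^n$ hits an independent random tuple with probability at least $\frac12e^{-2\epsilon W_0}$.

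On the other hand, a fixed $I$ hits a random tuple with probability at most $2^s\varphi^{s/2}=(4\varphi)^{s/2}$. We have $\ln(1/(4\varphi))\ge\max(g/12,\ln(1/\epsilon))\ge\Lambda/13$. Thus
\[
\tfrac12e^{-2\epsilon W_0}\le e^{-s\Lambda/26}\le e^{-3\epsilon W_0}.
\]
This is impossible, because $\epsilon W_0\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemma~\ref{lem:lowerlog} gives the first part and the logarithmic term of the second part. We may use whichever pattern gives the larger bound, so it remains to prove $\alpha+1=\Omega(\min\{m-k,\Psi\})$ for reporting. Let $x=\epsilon^{-1}\ln(e\rho/\epsilon)$. If $\kappa=k$, then $\rho\le2$ and $\Psi=O(\sqrt{kx})$.

Suppose $\kappa\ge Cx$, so that Lemma~\ref{lem:lowersqrt} applies. If $\kappa=m-k$, it gives the claim directly. If $\kappa=k$, it gives the claim because $\Psi=O(\kappa)$.

Suppose $\kappa<Cx$. For either value of $\kappa$ we get $\min\{m-k,\Psi\}=O(\min\{m-k,x\})$. If $1/\epsilon\le n$, then $x=O(\epsilon^{-1}\ln n)$. If $1/\epsilon>n$, then $m-k=O(\epsilon^{-1}\ln n)$. In both cases Lemma~\ref{lem:lowerlog} gives the claim.
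\end{proof}

\section{Conclusion}\label{sec:conclusion}
For $\epsilon\le1$ and $n\ge2m$, the worst-case error of all three variants of private $k$-approximate pattern matching is now known up to a constant factor. Counting is as accurate as deciding existence, while reporting costs the additional term $\Psi$. Our results leave open:
\begin{itemize}
\item whether the optimal reporting error is achievable in polynomial time;
\item the optimal reporting error for each individual pattern, and for strings with $n-m\ll m$;
\item the optimal errors under $(\epsilon,\delta)$-differential privacy, and for edit distance.
\end{itemize}

\appendix
\section{Runtime Analysis}\label{sec:runtime}
As in~\cite{Ste24}, we assume that a one-dimensional noise variable can be drawn in constant time.

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
The counting algorithm computes all distances in time $O(nm)$. They lie in $[0,m]$, so sorting them and running the two scans takes time $O(n)$.

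For the first reporting bound, we output the set $R_0$ of Section~\ref{sec:const} in each window. Lemma~\ref{lem:reference} gives the error. There are $O(n/m)$ windows, and each takes time $O(m^2)$.

For the second bound, suppose first that $k\le\ell/\epsilon$. Then the algorithm just described has additive error $4k+O(\ell/\epsilon)=O(\ell/\epsilon)$ and no multiplicative error.

Otherwise we follow the proof of Theorem~\ref{thm:small}, where now $K=O(k)$. The string $Q$ in Lemma~\ref{lem:sparse} can be found in polynomial time. For each candidate length we take the most frequent letter of $P$ in each residue class, and we keep the shortest string that is close enough to $P$. This string is primitive. The algorithm of Lemma~\ref{lem:intervals} also takes polynomial time.

In place of Corollary~\ref{cor:sparse}, we add independent $\Lap(1/\epsilon)$ noise to the indicator $\mathbf 1_{e\in X}$ of each element $e\in\bigcup_qA_q$, and sum the noisy indicators over each $A_q$. This is $\epsilon$-differentially private by the Laplace mechanism~\cite{DMNS06}. Each estimate contains at most $K$ noise variables. By Bernstein's inequality for sub-exponential variables, its error is $O((\sqrt{K\ell}+\ell)/\epsilon)$ with high probability. Substituting these estimates into~\eqref{eq:identity} gives $\alpha=O((\ell+\sqrt{k\ell})/\epsilon)$.
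\end{proof}

\end{document}
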